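\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\dist}{dist}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\epsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\title[Equality in Astala's theorem and removable sets]{Equality in Astala's distortion theorem and removability of sets of critical Assouad dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

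\begin{abstract}
We study the case of equality in Astala's bounds for the distortion of dimension by planar quasiconformal maps. If a set has Assouad dimension less than one, then both bounds are strict, for the Hausdorff, packing, box-counting and Assouad dimensions alike, whenever the dimension in question is positive. In contrast, equality occurs for every pair of Assouad dimensions between $1.306$ and $2$. As an application, we settle the endpoint of the Painlev\'e problem for Assouad dimension: for $K>1$, all compact sets of Assouad dimension $d$ are removable for bounded $K$-quasiregular maps if and only if $d\le 2/(K+1)$. We also show that the realization theorem of Fuhrer--Ransford--Younsi for holomorphic motions fails for Assouad dimension.
\end{abstract}

\maketitle

\section{Introduction}

The dilatation of a quasiconformal map limits how far the map can change the dimension of a set. Estimates of this kind originate with Gehring and V\"ais\"al\"a \cite{GV}, and the optimal planar ones are due to Astala \cite{Astala}. Put $\Phi(s)=\frac1s-\frac12$. If $f:\C\to\C$ is $K$-quasiconformal and $\dim E>0$, then
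\begin{equation}\label{eq:astala}
\frac1K\,\Phi(\dim E)\le\Phi(\dim f(E))\le K\,\Phi(\dim E).
\end{equation}
Astala proved \eqref{eq:astala} for the Hausdorff dimension $\dim_H$. It holds for the packing and upper box-counting dimensions by work of Kaufman \cite{Kaufman}, and for the Assouad dimension $\dim_A$ by a theorem of Chrontsios Garitsis and Tyson \cite{CGT}. See \cite{Tyson} for a survey. In this paper $\dim$ stands for any one of these four dimensions, and sets are assumed bounded in the box-counting case.

For the first three dimensions, equality in \eqref{eq:astala} is known to occur \cite{Astala,FRY,FT}. Astala's examples are assembled from Cantor sets with more and more branches, and the construction gives no control on their Assouad dimension. In the other direction, improvements of \eqref{eq:astala} are known for the line \cite{BP,Smirnov}, for its subsets \cite{NP}, and for rectifiable sets \cite{ACMOU}. All of these use the geometry of a line. This leaves open whether equality can hold for Assouad dimension, and more generally whether a set which is uniformly thin at all locations and scales can be extremal for any of the four dimensions. We answer both questions. Equality is impossible below Assouad dimension one, and it is possible in high dimensions.

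We begin with an application. A compact set $E\subset\C$ is {\it $K$-removable} if, for every open set $\Omega\supset E$, each bounded $K$-quasiregular map on $\Omega\setminus E$ has a $K$-quasiregular extension to $\Omega$. The critical dimension is $2/(K+1)$ \cite{Astala}. Astala, Clop, Mateu, Orobitg and Uriarte-Tuero \cite{ACMOU} showed that for $K>1$ sets of $\sigma$-finite $2/(K+1)$-dimensional measure are $K$-removable, while some sets of Hausdorff dimension exactly $2/(K+1)$ are not; see also \cite{UT}. For Assouad dimension the endpoint falls on the other side.

\begin{theorem}\label{th:removable}
Let $K>1$ and $0\le d\le2$. Every compact set $E\subset\C$ with $\dim_AE=d$ is $K$-removable if and only if $d\le\frac2{K+1}$.
\end{theorem}

The new case is $d=2/(K+1)$. No assumption is made on the Hausdorff measure of $E$. The statement fails for $K=1$, since a segment is not removable.

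To state the main result, call $E\subset\C$ {\it $(\alpha,C_0)$-homogeneous} if, whenever $0<r\le R$, each $r$-separated subset of $E$ lying in a disc of radius $R$ has at most $C_0(R/r)^\alpha$ points. The Assouad dimension of $E$ is the infimum of the exponents $\alpha$ for which such a $C_0$ exists.

\begin{theorem}\label{th:main}
Let $K>1$, $0<\alpha<1$, $C_0\ge1$ and $\delta>0$. There is $\kappa=\kappa(K,\alpha,C_0,\delta)$ with $1<\kappa<K$ such that
\begin{equation}\label{eq:main}
\frac1\kappa\,\Phi(\dim E)\le\Phi(\dim f(E))\le\kappa\,\Phi(\dim E)
\end{equation}
for every $K$-quasiconformal map $f:\C\to\C$ and every $(\alpha,C_0)$-homogeneous set $E$ with $\dim E\ge\delta$.
\end{theorem}

Applying this to $f$ or to $f^{-1}$ gives the following.

\begin{corollary}\label{cor:strict}
Let $f:\C\to\C$ be $K$-quasiconformal, $K>1$, and let $\dim E>0$. If $\dim_AE<1$ or $\dim_Af(E)<1$, then both inequalities in \eqref{eq:astala} are strict.
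\end{corollary}

Our second theorem shows that some upper bound on the Assouad dimension is needed. Let $d_*$ be the Assouad dimension of the Apollonian gasket. By a theorem of Fraser \cite{FraserK} it equals the Hausdorff dimension of the gasket, so $d_*\approx1.3057$.

\begin{theorem}\label{th:equality}
Let $d_*<d<d'<2$ and $K=\Phi(d)/\Phi(d')$. There are a compact set $E$ and a $K$-quasiconformal map $f:\C\to\C$ with $\dim_HE=\dim_AE=d$ and $\dim_Hf(E)=\dim_Af(E)=d'$.
\end{theorem}

We do not decide what happens when the smaller of the two Assouad dimensions lies in $[1,d_*]$.

The question of equality also arises for holomorphic motions $\lambda\mapsto E_\lambda$, $\lambda\in\D$. Fuhrer, Ransford and Younsi \cite{FRY} proved that a function $d:\D\to(0,2]$ is the packing dimension of a holomorphically moving set exactly when $1/d$ is {\it inf-harmonic}, that is, an infimum of positive harmonic functions. Menssen and Younsi \cite[Question 1.2 and the ensuing discussion]{MY} take up the corresponding problem for Assouad dimension. We show that it has a different answer.

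\begin{corollary}\label{cor:motion}
Define $d:\D\to(0,2)$ by $\frac1{d(\lambda)}=\frac12+\Real\frac{1+\lambda}{1-\lambda}$. Although $1/d$ is harmonic, no holomorphic motion of a set $E\subset\C$ satisfies $\dim_AE_\lambda=d(\lambda)$ for all $\lambda\in\D$.
\end{corollary}

The proof of Theorem \ref{th:main} has features in common with the argument of \cite{CGT}. There, a global Sobolev bound is replaced by a reverse H\"older inequality which is uniform over locations and scales, and this is combined with Kaufman's stopping time of major and minor cubes. We apply such an inequality, at the critical exponent, in every square of a dyadic tree, and use it to accumulate a gain from many generations.

The gain comes from a rational function $q$ which governs the first variation of dimension. Where $|q|$ is small, the map can be made conformal at little cost, and the reverse H\"older inequality shows that the resulting conformal patch is worth more than it costs. For sets of Assouad dimension less than one, a quantitative form of Painlev\'e's theorem applied to $1/q$ produces such patches in a positive proportion of the tree. The use of Harnack's inequality follows Astala \cite{Astala} and Eremenko--Hamilton \cite{EH}. The principle that small values of a holomorphic function force a strict inequality appears in the work of Hedenmalm \cite{Hedenmalm}, which together with that of Ivrii \cite{Ivrii} shows that Smirnov's bound for quasicircles is not attained for small dilatation.

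Section \ref{sec:background} collects background material. In Section \ref{sec:applications} we deduce Theorem \ref{th:removable} and Corollary \ref{cor:motion} from the main theorem. Theorems \ref{th:main} and \ref{th:equality} are proved in Section \ref{sec:proofs}, and Section \ref{sec:questions} lists some open questions.

\section{Background}\label{sec:background}

We write $B(x,r)$ and $D(x,r)$ for closed and open discs, $2B$ for the double of a disc $B$, and $|A|$ for area. A set is $r$-separated if distinct points are at distance at least $r$. The letters $c$ and $C$ denote positive constants which may change from line to line, and $a\asymp b$ means $ca\le b\le Ca$.

\subsection{Quasiconformal mappings.}

Let $g:\C\to\C$ be $K$-quasiconformal and put
$$
L_g(x,s)=|g(x+s)-g(x)|.
$$
The map $g$ is $\eta$-quasisymmetric with $\eta(t)=C\max\{t^K,t^{1/K}\}$ \cite[Corollary 3.10.4]{AIM}. Hence, with constants depending only on $K$,
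\begin{equation}\label{eq:qs1}
B(g(x),cL_g(x,s))\subset g(D(x,s))\subset B(g(x),CL_g(x,s)),
\end{equation}
$L_{g^{-1}}(g(x),L_g(x,s))\asymp s$, and
\begin{equation}\label{eq:qs2}
c\Big(\frac rR\Big)^K\le\frac{L_g(z,r)}{L_g(x,R)}\le C\Big(\frac rR\Big)^{1/K}\qquad(z\in B(x,R),\ 0<r\le R).
\end{equation}

Let $\mu$ be measurable with $|\mu|\le1$. We use two standard normalizations for the quasiconformal map with Beltrami coefficient $\lambda\mu$, $\lambda\in\D$; see \cite[Chapter V]{Ahlfors} and \cite[Chapters 5 and 13]{AIM}. The solution $f_\lambda$ fixing $0$ and $1$ is holomorphic in $\lambda$, and
\begin{equation}\label{eq:variation}
\partial_\lambda f_\lambda(z)\big|_{\lambda=0}=-\frac1\pi\int\mu(w)\Big(\frac1{w-z}-\frac z{w-1}+\frac{z-1}w\Big)\,dA(w).
\end{equation}
If $\mu$ vanishes outside a disc $B$, there is also the {\it principal solution} $F_\lambda(z)=z+O(1/z)$. By the area theorem,
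\begin{equation}\label{eq:area}
|F_\lambda(B)|\le|B|.
\end{equation}
If $\mu=0$ on an open set $U$, then $F_\lambda'(z)$ is holomorphic and zero-free on $\D\times U$, and
\begin{equation}\label{eq:beurling}
\partial_\lambda F_\lambda'(z)\big|_{\lambda=0}=-\frac1\pi\int\frac{\mu(w)}{(w-z)^2}\,dA(w)\qquad(z\in U).
\end{equation}

The next lemma is the scale-invariant estimate on which the paper rests. For $F^{-1}$ it is a reverse H\"older inequality at the critical exponent $2K/(K-1)$, restricted to the set where the map is conformal. Part (a) is due to Astala and Nesi \cite{AN}; we include the short proof.

\begin{lemma}\label{lem:RH}
Let $F:\C\to\C$ be $K$-quasiconformal, $K>1$, and conformal on an open set $U$. Let $\eps=1/(K-1)$ and let $B$ be a disc.
\begin{itemize}
\item[(a)] If $F$ is a principal solution and is conformal outside $B$, then $\int_{U\cap B}|F'|^{-2\eps}\le|B|$.
\item[(b)] In general, $\int_{U\cap B}|F'|^{-2\eps}\le C(K)\,|B|^{1+\eps}\,|F(B)|^{-\eps}$.
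\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $k=(K-1)/(K+1)$ and write $F=F_k$, where $F_\lambda$ is the principal solution for $\lambda\mu_F/k$. Let $A\subset U\cap B$ be compact with $|A|>0$. Put $Z=\int_A|F'|^{-2\eps}$ and $w=|F'|^{-2\eps}/Z$. The function
$$
h(\lambda)=\int_Aw\log\frac{|B|\,w}{|F_\lambda'|^2}
$$
is harmonic, and it is nonnegative by Jensen's inequality and \eqref{eq:area}. Harnack's inequality gives
$$
0\le\eps\,(Kh(0)-h(k))=h(0)+\eps\int_Aw\log|F'|^2=\log\frac{|B|}Z.
$$
Now exhaust $U\cap B$ by compact sets.

(b) Let $H$ be the principal solution for $\mu_F\chi_{2B}$. Then $F=\Psi\circ H$ on $2B$, with $\Psi$ conformal in the interior of $H(2B)$. For $z\in B$ we have $\dist(H(z),\partial H(2B))\le C|B|^{1/2}$ by \eqref{eq:area}, and $\dist(F(z),\partial F(2B))\ge c|F(B)|^{1/2}$ by quasisymmetry. Koebe's theorem gives $|\Psi'(H(z))|^2\ge c|F(B)|/|B|$. Apply (a) to $H$ and $2B$.
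\end{proof}

We also recall the construction behind the examples in \cite{Astala}. Let $D(z_j,\rho_j)$ be finitely or countably many disjoint discs in $\D$, with $\sup_j\rho_j<1$. Given numbers $0<a_j<\rho_j$, put $\varphi_j(z)=z_j+a_jz$. Let $E(a)$ be the closure of the set of all limits $\lim_l\varphi_{j_1}\circ\dots\circ\varphi_{j_l}(0)$.

\begin{lemma}\label{lem:radial}
If $\tau_j:=\log(\rho_j/a_j')/\log(\rho_j/a_j)$ lies in $[1/K,K]$ for all $j$, then some $K$-quasiconformal map of $\C$ sends $E(a)$ onto $E(a')$.
\end{lemma}

\begin{proof}
Fix $l$. Start from the identity and repeat the following step $l$ times. Given a map $g$ equal to the identity outside $\D$, form the map which, for each $j\le l$, equals $\varphi_j'\circ g\circ\varphi_j^{-1}$ on $B(z_j,a_j)$ and
$$
z_j+u\mapsto z_j+u\,(|u|/\rho_j)^{\tau_j-1}\qquad\text{for }a_j\le|u|\le\rho_j,
$$
and which is the identity elsewhere. Here $\varphi_j'(z)=z_j+a_j'z$. The result is $K$-quasiconformal. It sends $\varphi_{j_1}\circ\dots\circ\varphi_{j_i}(\overline\D)$ onto $\varphi'_{j_1}\circ\dots\circ\varphi'_{j_i}(\overline\D)$ whenever $i,j_1,\dots,j_i\le l$. Take a subsequential limit as $l\to\infty$.
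\end{proof}

\subsection{Assouad dimension.}

We refer to \cite{FraserBook} for the basic theory. The class of $(\alpha,C_0)$-homogeneous sets is closed under taking subsets, similar copies and Hausdorff limits. If $E$ belongs to it and $0<t\le R$, then
\begin{equation}\label{eq:nbhd}
|\{w\in B(x,R):\dist(w,E)\le t\}|\le C\,C_0\,R^\alpha t^{2-\alpha}.
\end{equation}
If $\alpha<1$, a compact $(\alpha,C_0)$-homogeneous set $S$ has zero length. It therefore misses almost every circle about the origin, and $D\setminus S$ is connected for every open disc $D$.

\section{Removable sets and holomorphic motions}\label{sec:applications}

The following statement contains one direction of Theorem \ref{th:removable}. It shows in addition that the nonremovable sets of critical Hausdorff dimension found in \cite{ACMOU,UT} must have Assouad dimension at least one.

\begin{proposition}\label{prop:removable}
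Let $K>1$, and let $E$ be compact with $\dim_AE<1$ and $\dim_HE\le2/(K+1)$. Then $E$ is $K$-removable.
\end{proposition}

\begin{proof}
Let $f:\C\to\C$ be $K$-quasiconformal. If $\dim_HE=0$, then $\dim_Hf(E)=0$ by H\"older continuity. Otherwise Corollary \ref{cor:strict} gives
$$
\Phi(\dim_Hf(E))>\tfrac1K\Phi\big(\tfrac2{K+1}\big)=\tfrac12.
$$
In both cases $\dim_Hf(E)<1$. By Sto\"ilow factorization, a bounded $K$-quasiregular map on $\Omega\setminus E$ has the form $h\circ f$, with $f$ as above and $h$ bounded and holomorphic on $f(\Omega)\setminus f(E)$. Painlev\'e's theorem extends $h$ across $f(E)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:removable}]
If $d\le2/(K+1)$, apply Proposition \ref{prop:removable}. If $d=2$, a closed disc is a nonremovable example. For $2/(K+1)<d<2$ we repeat Astala's construction. Since $\Phi(d)<K/2$, there is $d'\in(\max\{1,d\},2)$ with $\Phi(d)/\Phi(d')<K$.

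Place $m^2$ disjoint discs of radius $1/(2m)$ in $\D$, and let $a_j=m^{-2/d}$ and $a_j'=m^{-2/d'}$. As $m\to\infty$ we have $1/\tau_j\to\Phi(d)/\Phi(d')$. So for large $m$, Lemma \ref{lem:radial} gives a $K$-quasiconformal map $f$ with $f(E(a))=E(a')$. These are strongly separated self-similar sets, so $\dim_AE(a)=d$ and $\dim_HE(a')=d'>1$. The complement of $E(a')$ therefore carries a nonconstant bounded holomorphic function $h$. By Liouville's theorem, $h\circ f$ has no quasiregular extension to $\C$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:motion}]
By S{\l}odkowski's theorem \cite{Slodkowski}, $E_{1/2}$ is the image of $E_0$ under a $3$-quasiconformal map of $\C$. But $d(0)=2/3<1$ and $\Phi(d(1/2))=3\,\Phi(d(0))$, contrary to Corollary \ref{cor:strict}.
\end{proof}

\section{Equality in the distortion bounds}\label{sec:proofs}

In subsections \ref{subsec:gain} and \ref{subsec:common} we prove a first-order estimate for finite sets. In subsection \ref{subsec:finite} we pass from it to an estimate for $K$-quasiconformal maps. The last two subsections prove the theorems.

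\subsection{The gain from deficient squares}\label{subsec:gain}

Let $0<r\le1$, and let $X\subset B(0,1)$ be an $r$-separated set with $N\ge1$ points. Let $\nu$ be the uniform probability measure on $X$. Put
$$
D_z=D(z,r/4),\qquad B_0=B(0,8),\qquad G=B_0\setminus\bigcup_{z\in X}D_z,
$$
and
$$
q(w)=-\frac1\pi\int\frac{d\nu(z)}{(w-z)^2},\qquad I=\int_G|q|.
$$
Let $n\ge0$ be the integer with $2^{-n-1}<r\le2^{-n}$. For $0\le j\le n$, let $\cD_j$ be the family of half-open dyadic squares of side $2^{-j}$ which meet $X$, and let $\cD$ be the union of these families. A square $Q\in\cD$ has center $c_Q$ and side $s_Q$, and we put $B_Q=B(c_Q,4s_Q)$. Then $B_{Q'}\subset B_Q\subset B_0$ for $Q'\subset Q$, and $D_z\subset B_Q$ for $z\in Q$.

\begin{definition}
Let $0<\beta<1$ and $0<\rho\le\frac12$. A square $Q\in\cD$ with $\rho s_Q\ge r$ is {\it $(\beta,\rho)$-deficient} if there is $y\in B(c_Q,2s_Q)$ with $\dist(y,X)\ge2\rho s_Q$ such that
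$$
|q|\le\rho^\beta\,\frac{\nu(Q)}{s_Q^2}\qquad\text{on }P_Q:=D(y,\rho s_Q).
$$
We write $\Sigma$ for the sum of $\nu(Q)$ over all $(\beta,\rho)$-deficient squares.
\end{definition}

Without its last term, the following inequality is the infinitesimal form of Astala's theorem, as in \cite{EH}. No homogeneity is assumed here.

\begin{lemma}\label{lem:gain}
For each $\beta\in(0,1)$ there is $\rho_0(\beta)>0$ such that, for $\rho\le\rho_0(\beta)$ and all $X$ as above,
$$
I\le\log\frac{1024}{Nr^2}-\rho^{2+\beta}\,\Sigma.
$$
\end{lemma}

\begin{proof}
Constants in this proof depend only on $\beta$. Put $\eps=\beta/4$, $K_1=1+1/\eps$ and $k_1=(K_1-1)/(K_1+1)$.

Choose one disc $P_Q$ for each deficient square, and let $T$ be the union of these discs. Each $P_Q$ lies in $B_Q$ and misses every $D_z$. If $w\in P_Q$, then $\rho s_Q\le\dist(w,X)\le4s_Q$ and $|w-c_Q|\le3s_Q$. So no point lies in more than $m:=C\log(1/\rho)$ of the discs $P_Q$.

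Let $\mu=-\bar q/|q|$ on $G\setminus T$ and $\mu=0$ elsewhere. Let $F_\lambda$ be the principal solution for $\lambda\mu$. It is conformal on the open set $U=T\cup\bigcup_zD_z$. Define the harmonic function
$$
h(\lambda)=\log\frac{|B_0|}{N|D_z|}-\frac1N\sum_{z\in X}\log|F_\lambda'(z)|^2,\qquad\text{so that}\quad h(0)=\log\frac{1024}{Nr^2}.
$$
By subharmonicity and \eqref{eq:area}, $\sum_z|D_z||F_\lambda'(z)|^2\le|B_0|$. Hence $h\ge0$, by the inequality of arithmetic and geometric means.

\smallskip
{\it Step 1: the cost of the discs $P_Q$.} Put $I'=\int_{G\setminus T}|q|$. By the definition of deficiency,
\begin{equation}\label{eq:cost}
I'\ge I-\pi\rho^{2+\beta}\Sigma.
\end{equation}
By \eqref{eq:beurling}, the average over $X$ of $\partial_\lambda F'_\lambda(z)|_{\lambda=0}$ equals $\int\mu q=-I'$. Thus $h(\lambda)=h(0)+2I'\Real\lambda+O(|\lambda|^2)$.

Write $h$ as the Poisson integral of a positive measure $\sigma$ on the unit circle. Then $\sigma$ has mass $h(0)$, and $\int\cos\theta\,d\sigma=I'$. The Poisson kernel at $k_1$ is a smooth function of $\cos\theta$ which equals $K_1$ at $\theta=0$, so it is at least $K_1-C(1-\cos\theta)$. Therefore
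\begin{equation}\label{eq:herglotz}
K_1h(0)-h(k_1)\le C\,(h(0)-I').
\end{equation}

\smallskip
{\it Step 2: the value of the discs $P_Q$.} Let $F=F_{k_1}$, and let $Y$ be the measure $|F'|^{-2\eps}\chi_U\,dA$. For $Q\in\cD$ put
$$
Y_Q=\sum_{z\in X\cap Q}Y(D_z)+\frac1m\sum_{Q'\subset Q\text{ deficient}}Y(P_{Q'}).
$$
By the overlap bound, $Y_Q\le Y(B_Q)$. In the same way, using Lemma \ref{lem:RH}(a),
$$
\sum_{Q\in\cD_0}Y_Q\le Y(B_0)\le|B_0|.
$$

Let $Q$ be deficient. Jensen's inequality, the inclusion $P_Q\subset B_Q$, and Lemma \ref{lem:RH}(b) give
$$
Y(P_Q)\ge|P_Q|^{1+\eps}|F(P_Q)|^{-\eps}\ge\Big(\frac\rho4\Big)^{2+2\eps}|B_Q|^{1+\eps}|F(B_Q)|^{-\eps}\ge c\rho^{2+\beta/2}\,Y_Q.
$$
Put $\gamma=c\rho^{2+\beta/2}/m$; we may assume $\gamma<1$. For $Q\in\cD_j$ with $j<n$, the sum of $Y_{Q'}$ over the children $Q'\in\cD_{j+1}$ of $Q$ equals $Y_Q$ if $Q$ is not deficient. If $Q$ is deficient, it equals $Y_Q-Y(P_Q)/m\le(1-\gamma)Y_Q$. No square of $\cD_n$ is deficient. Let $e(z)$ be the number of deficient squares containing $z$. Induction from generation $n$ up to generation $0$ yields
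$$
\sum_{z\in X}(1-\gamma)^{-e(z)}\,Y(D_z)\le|B_0|.
$$
The average of $e$ over $X$ is $\Sigma$. By the inequality of means,
\begin{equation}\label{eq:upper}
\gamma\Sigma+\frac1N\sum_{z\in X}\log\big(N\,Y(D_z)\big)\le\log|B_0|.
\end{equation}

\smallskip
{\it Step 3: comparison.} Since $|F'|^{-2\eps}$ is subharmonic on $D_z$, we have $Y(D_z)\ge|D_z||F'(z)|^{-2\eps}$. Using $1+\eps=\eps K_1$, we obtain
\begin{align*}
\frac1N\sum_{z\in X}\log\big(N\,Y(D_z)\big)&\ge\log|B_0|-h(0)-\eps\,(h(0)-h(k_1))\\
&=\log|B_0|-\eps\,(K_1h(0)-h(k_1)).
\end{align*}
Combining this with \eqref{eq:upper}, \eqref{eq:herglotz} and \eqref{eq:cost} gives $\gamma\Sigma\le C(h(0)-I+\pi\rho^{2+\beta}\Sigma)$. That is,
$$
h(0)-I\ge\Big(\frac{c\,\rho^{2+\beta/2}}{\log(1/\rho)}-\pi\rho^{2+\beta}\Big)\Sigma.
$$
For small $\rho$ the coefficient of $\Sigma$ is at least $\rho^{2+\beta}$.
\end{proof}

\subsection{Deficient squares are common}\label{subsec:common}

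We keep the notation above, and assume from now on that
\begin{equation}\label{eq:hyp}
X\text{ is $(\alpha,C_0)$-homogeneous with }0<\alpha<1,\qquad N\ge r^{-\delta}.
\end{equation}
Constants in this subsection depend only on $\alpha$, $C_0$ and $\delta$.

For $Q\in\cD_j$, call a subsquare $Q'\in\cD_{j+l}$, $l\ge1$, {\it heavy for $Q$} if $\nu(Q')>2^{-\delta l/2}\nu(Q)$. Let $Q^*$ be the set of points of $X\cap Q$ which lie in no square heavy for $Q$. Also put
$$
\Lambda(Q)=\int\frac{s_Q^2}{(s_Q+|z-c_Q|)^2}\,d\nu(z).
$$
The stopping time in the next proof is a version of Pliss's lemma \cite{Pliss}.

\begin{lemma}\label{lem:good}
There are constants $\gamma_0>0$ and $A\ge1$ with the following property. Call $Q$ {\rm good} if $\nu(Q^*)\ge\gamma_0\nu(Q)$ and $\Lambda(Q)\le A\nu(Q)$. Then
$$
\sum_{Q\text{ good}}\nu(Q)\ge2\gamma_0n-C.
$$
\end{lemma}

\begin{proof}
Let $Q_j(z)$ be the square of $\cD_j$ containing $z\in X$, and put
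$$
b_j(z)=\log_2\frac{\nu(Q_j(z))}{\nu(Q_{j+1}(z))}\ge0\qquad(0\le j<n).
$$
There are at most nine squares in $\cD_0$, and each square of $\cD_n$ contains at most nine points of $X$. Hence $\int\sum_jb_j\,d\nu\ge\log_2(N/81)\ge\delta n-C$.

A square has at most four children, and $p\,(\log_2(1/p)-M)_+\le2^{-M}$ for $0<p\le1$. So $\int(b_j-M)_+\,d\nu\le4\cdot2^{-M}$. Fix $M\ge1$ with $4\cdot2^{-M}\le\delta/4$. Then
$$
\int\sum_{j<n}\min\{b_j,M\}\,d\nu\ge\tfrac34\delta n-C.
$$

Fix $z$, and move from $j=0$ to $j=n$ by the following rule. If $z\in Q_j(z)^*$, go to $j+1$. Otherwise go to some $j+l$ for which $Q_{j+l}(z)$ is heavy for $Q_j(z)$; in this case $b_j(z)+\dots+b_{j+l-1}(z)<\delta l/2$. It follows that
$$
\sum_{j<n}\min\{b_j(z),M\}\le\tfrac12\delta n+M\,\#\{j<n:z\in Q_j(z)^*\}.
$$
Put $\gamma_0=\delta/(16M)$ and integrate. We get
\begin{equation}\label{eq:pliss}
\sum_{j<n}\sum_{Q\in\cD_j}\nu(Q^*)\ge4\gamma_0n-C.
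\end{equation}

By homogeneity, at most $C2^{l\alpha}$ squares of $\cD_j$ have their centers within distance $2^{l-j}$ of a given point, for each $l\ge0$. Hence $\sum_{Q\in\cD_j}\Lambda(Q)\le C_1$ for every $j$. Take $A=\max\{1,C_1/\gamma_0\}$. In each generation, the squares which violate either one of the two conditions contribute at most $\gamma_0$ to the left side of \eqref{eq:pliss}. The lemma follows.
\end{proof}

The next lemma is the only place where the assumption $\alpha<1$ is essential.

\begin{lemma}\label{lem:painleve}
Let $\beta=(1-\alpha)/8$. There is $\rho_1>0$ such that, for $\rho\le\rho_1$, every good square $Q$ with $\rho s_Q\ge r$ is $(\beta,\rho)$-deficient.
\end{lemma}

\begin{proof}
Suppose not. Then there are counterexamples with $\rho=\rho_i\to0$. Translate and dilate so that the offending square is the unit square centered at $0$, and divide the measure by the mass of that square. We obtain $(\alpha,C_0)$-homogeneous sets $X_i$, measures $\nu_i$ on $X_i$, and functions $q_i(w)=-\frac1\pi\int(w-z)^{-2}\,d\nu_i(z)$, with
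\begin{equation}\label{eq:tail}
\int(1+|z|)^{-2}\,d\nu_i(z)\le A.
\end{equation}
Let $\nu_i^*$ be the restriction of $\nu_i$ to the image of $Q^*$. It has mass at least $\gamma_0$. It gives mass at most $2^{-\delta l/2}$ to each dyadic subsquare of side $2^{-l}$, provided $l\le\log_2(1/\rho_i)-1$.

After passing to a subsequence, we may assume the following.
\begin{itemize}
\item $X_i\cap B(0,3)$ converges in the Hausdorff metric to a compact set $S$, which has zero length.
\item The restrictions of $\nu_i$ to $B(0,3)$ converge weakly to a measure $\nu_\infty$ on $S$.
\item $\nu_i^*$ converges weakly to a measure $\nu^*\le\nu_\infty$. This measure is nonzero, has no atoms, and is carried by $D(0,1)$.
\item The contributions to $q_i$ of the points outside $B(0,3)$, which are uniformly bounded on $D(0,2)$ by \eqref{eq:tail}, converge there locally uniformly to a holomorphic function $\psi$.
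\end{itemize}
Thus, locally uniformly on $D(0,2)\setminus S$,
$$
q_i\to q_\infty:=\psi+\mathcal C',\qquad\text{where}\quad\mathcal C(w)=\frac1\pi\int\frac{d\nu_\infty(z)}{w-z}.
$$

Put $t_i=\rho_i^{1/4}$. Let $i$ be large, and let $y\in D(0,2)$ satisfy $\dist(y,X_i)\ge t_i$. By \eqref{eq:tail}, $|q_i'|\le Ct_i^{-3}$ on $D(y,\rho_i)$. Since the square is not deficient, $|q_i|>\rho_i^\beta$ at some point of this disc. As $4\beta<1$, we conclude that
\begin{equation}\label{eq:lower}
|q_i(y)|\ge t_i^{4\beta}-Ct_i\ge\tfrac12t_i^{4\beta}.
\end{equation}

We claim that $q_\infty$ extends meromorphically to a disc $D(0,\tau)$ with $\tau>1$. This is clear if $q_\infty\equiv0$. Otherwise $q_\infty$ has no zeros in the connected set $D(0,2)\setminus S$, by \eqref{eq:lower} and Hurwitz's theorem. Choose smooth functions $\chi_i$, with $|\nabla\chi_i|\le C/t_i$, which vanish where $\dist(\cdot,X_i)\le2t_i$ and equal $1$ where $\dist(\cdot,X_i)\ge4t_i$. Then $g_i=\chi_i/q_i$ is smooth on $D(0,2)$. By \eqref{eq:lower} and \eqref{eq:nbhd},
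$$
\int_{D(0,2)}|\bar\partial g_i|\le Ct_i^{-4\beta-1}\,t_i^{2-\alpha}=Ct_i^{(1-\alpha)/2}\to0.
$$
Choose $\tau\in(1,2)$ so that the circle $|\zeta|=\tau$ misses $S$. Fix $w\in D(0,\tau)\setminus S$. For large $i$, the support of $\bar\partial g_i$ stays at a fixed positive distance from $w$. Letting $i\to\infty$ in the Cauchy--Pompeiu formula for $g_i$, we get
$$
\frac1{q_\infty(w)}=\frac1{2\pi\sqrt{-1}}\int_{|\zeta|=\tau}\frac{d\zeta}{q_\infty(\zeta)(\zeta-w)}.
$$
The right side is holomorphic in $D(0,\tau)$, which proves the claim.

Now let $D\subset D(0,\tau)$ be an open disc containing no pole of $q_\infty$. Since $D\setminus S$ is connected, $\mathcal C$ agrees on $D\setminus S$, and hence almost everywhere on $D$, with a holomorphic primitive of $q_\infty-\psi$. But $\bar\partial\mathcal C=\nu_\infty$ in the sense of distributions, so $\nu_\infty(D)=0$. Thus the restriction of $\nu_\infty$ to $D(0,\tau)$ is carried by the countable set of poles. This is impossible, because $\nu_\infty\ge\nu^*$.
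\end{proof}

\begin{proposition}\label{prop:linear}
There are constants $\eta>0$ and $C$, depending only on $\alpha$, $C_0$ and $\delta$, such that \eqref{eq:hyp} implies
$$
I\le(1-\eta)\log\frac1{Nr^2}+C.
$$
\end{proposition}

\begin{proof}
Let $\beta=(1-\alpha)/8$ and $\rho=\min\{\frac12,\rho_0(\beta),\rho_1\}$. The condition $\rho s_Q\ge r$ excludes at most $\log_2(1/\rho)+1$ generations. So Lemmas \ref{lem:good} and \ref{lem:painleve} give $\Sigma\ge2\gamma_0n-C$. Since $\log(1/(Nr^2))\le2(n+1)\log2$, the result follows from Lemma \ref{lem:gain}.
\end{proof}

\subsection{Distortion of finite sets}\label{subsec:finite}

\begin{proposition}\label{prop:finite}
Let $K>1$, $0<\alpha<1$, $C_0\ge1$ and $\delta>0$. There are $\kappa\in(1,K)$ and $C$, depending only on these parameters, with the following property. Let $f:\C\to\C$ be $K$-quasiconformal and $0<r\le R$. Let $X\subset B(x,R)$ be an $r$-separated, $(\alpha,C_0)$-homogeneous set with $N\ge(R/r)^\delta$ points. Put
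$$
W=\log\frac Rr,\qquad V=\frac1N\sum_{z\in X}\log\frac{L_f(x,R)}{L_f(z,r)}.
$$
Then
\begin{equation}\label{eq:finite}
\frac1\kappa\,(2W-\log N)-C\le2V-\log N\le\kappa\,(2W-\log N)+C.
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $x=0$, that $R=1$, and that $f$ fixes $0$ and $1$. Let $k=(K-1)/(K+1)$ and $\mu=\mu_f/k$, so that $f=f_k$ in the notation of \eqref{eq:variation}. The function
$$
h(\lambda)=-\frac2N\sum_{z\in X}\log|f_\lambda(z+r)-f_\lambda(z)|-\log N
$$
is harmonic, with $h(0)=2W-\log N$ and $h(k)=2V-\log N$.

The discs $D(z,r/2)$ are disjoint and lie in $B(0,2)$. By \eqref{eq:qs1}, $\sum_zL_{f_\lambda}(z,r)^2$ is therefore bounded in terms of $|\lambda|$ alone. Hence $h$ is bounded below on each compact subset of $\D$, by a constant which depends only on that subset.

We next estimate $\nabla h(0)$. By \eqref{eq:variation}, the derivative of $\log(f_\lambda(z+r)-f_\lambda(z))$ at $\lambda=0$ is
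$$
-\frac1\pi\int\mu(w)\Big(\frac1{(w-z)(w-z-r)}-\frac1{w(w-1)}\Big)\,dA(w).
$$
Outside $B_0$ the kernel is $O(|w|^{-3})$, and the second term is integrable on $B_0$. The first term differs from $(w-z)^{-2}\chi_{\C\setminus D_z}(w)$ by a function whose $L^1$ norm is independent of $z$ and $r$, by scaling. Finally, homogeneity gives
$$
\sum_{z'\ne z}\int_{D_{z'}}\frac{dA(w)}{|w-z|^2}\le C\sum_{l\ge0}2^{l(\alpha-2)}\le C.
$$
So the derivative equals $-\frac1\pi\int_G\mu(w)(w-z)^{-2}\,dA(w)+O(1)$. Averaging over $z$ and using Proposition \ref{prop:linear}, we obtain
\begin{equation}\label{eq:gradient}
|\nabla h(0)|\le2I+C\le2(1-\eta)\,h(0)+C.
\end{equation}

Let $\mathcal H$ be the compact family of positive harmonic functions $u$ on $\D$ with $u(0)=1$ and $|\nabla u(0)|\le2(1-\eta)$. Equality in Harnack's inequality $1/K\le u(k)\le K$ holds only for Poisson kernels, and these have $|\nabla u(0)|=2$. So there is $\kappa\in(1,K)$ with $1/\kappa<u(k)<\kappa$ for all $u\in\mathcal H$.

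Suppose that, for this $\kappa$, no constant $C$ makes \eqref{eq:finite} true. Choose counterexamples with $C=1,2,\dots$, and let $h_i$ be the associated functions. By \eqref{eq:qs2} and homogeneity, $|V|$ and $\log N$ are $O(1+W)$. Hence $W\to\infty$ along the sequence, and so $h_i(0)\ge W-\log C_0\to\infty$. By the lower bound on $h_i$ and by \eqref{eq:gradient}, a subsequence of $h_i/h_i(0)$ converges locally uniformly to some $u\in\mathcal H$. But $h_i(k)/h_i(0)\notin[1/\kappa,\kappa]$ for all $i$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

Let $\kappa$ be given by Proposition \ref{prop:finite} with $\delta/K^2$ in place of $\delta$. Let $(g,A)$ be either $(f,E)$ or $(f^{-1},f(E))$. By \eqref{eq:astala}, $\delta/K\le\dim A<2$. Fix $s\in(\dim A,2)$ and define $s'>s$ by $\Phi(s')=\Phi(s)/\kappa$. It suffices to prove that
\begin{equation}\label{eq:goal}
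\dim g(A)\le s'.
\end{equation}
Indeed, on letting $s\downarrow\dim A$, the two choices of $g$ give the two inequalities in \eqref{eq:main}.

\begin{lemma}\label{lem:count}
Let $0<r\le R$ and $M\ge1$. Let $Z\subset A\cap B(x,R)$ be $r$-separated, with $\#Z\le M(R/r)^s$. Suppose that $L_g(x,R)\asymp R'$ and that $L_g(z,r)\asymp r'$ for all $z\in Z$, with constants depending only on $K$. Then $\#Z\le C(R'/r')^{s'}$, where $C$ is independent of $Z$, $x$, $R$ and $r$.
\end{lemma}

\begin{proof}
Put $N=\#Z\ge1$, $a=\log(R/r)$ and $a'=\log(R'/r')$. By \eqref{eq:qs2}, $a'\ge-C$ and $\max\{a,a'\}\le Ka'+C$.

If $g=f$, we use Proposition \ref{prop:finite} with $X=Z$, so that $W=a$ and $V=a'+O(1)$. If $g=f^{-1}$, we use it with $X=g(Z)\subset E$. By \eqref{eq:qs1} this set is $cr'$-separated and lies in $B(g(x),CR')$, and then $W=a'+O(1)$ and $V=a+O(1)$.

If the hypothesis $\log N\ge\delta W/K^2$ of the proposition fails, then $\log N\le\delta a'/K+C\le s'a'+C$, as required. Otherwise, in both cases,
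$$
2a'-\log N\ge\frac1\kappa\,(2a-\log N)-C\ge\frac{2\Phi(s)}\kappa\log N-C=2\Phi(s')\log N-C.
$$
This again says that $\log N\le s'a'+C$.
\end{proof}

{\it Assouad dimension.} Let $y\in g(A)$ and $0<r'\le R'$, and let $Z'$ be an $r'$-separated subset of $g(A)\cap B(y,R')$. Put $x=g^{-1}(y)$ and $Z=g^{-1}(Z')$. Let $R$ be the least radius with $g^{-1}(B(y,R'))\subset B(x,R)$. Then $L_g(x,R)\asymp R'$.

As in \cite{Kaufman,CGT}, call a disc {\it minor} if its image under $g$ has diameter less than $r'$, and {\it major} otherwise. For $z\in Z$, the disc $B(z,2R)$ is major. Let $j(z)\ge0$ be the first index for which $B(z,2^{-j(z)}R)$ is minor. Then $L_g(z,2^{-j(z)}R)\asymp r'$, and $j(z)\le C(1+\log(R'/r'))$ by \eqref{eq:qs2}.

A minor disc contains at most one point of $Z$. So the set $Z_j=\{z\in Z:j(z)=j\}$ is $2^{-j}R$-separated. Since $s>\dim_AA$, it has at most $M2^{js}$ points, for a fixed $M$. Applying Lemma \ref{lem:count} to each $Z_j$ gives
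$$
\#Z'\le C\Big(1+\log\frac{R'}{r'}\Big)\Big(\frac{R'}{r'}\Big)^{s'}.
$$
This proves \eqref{eq:goal} for $\dim_A$.

\smallskip
{\it Box-counting and packing dimensions.} Apply the same argument to one fixed disc $B(y,R')$. It shows that each bounded subset of $A$ with upper box-counting dimension less than $s$ has an image with upper box-counting dimension at most $s'$. This proves \eqref{eq:goal} for box-counting dimension. For packing dimension, write $A$ as a countable union of such subsets.

\smallskip
{\it Hausdorff dimension.} By countable stability it suffices to treat $A\cap B(x,1)$ for a fixed $x$. This set has zero $s$-dimensional measure. So for every $j_0\ge1$ it is covered by discs $B(z,2^{-j})$, with $z\in Z_j$ and $j\ge j_0$, where $Z_j\subset A\cap B(x,1)$ is $2^{-j}$-separated and $\#Z_j\le2^{js}$.

Let $Z_{j,l}$ be the set of $z\in Z_j$ with $2^{-l}\le L_g(z,2^{-j})/L_g(x,1)<2^{1-l}$. By \eqref{eq:qs2}, this set is empty unless $j/K-C\le l\le Kj+C$. By Lemma \ref{lem:count}, it has at most $C2^{ls'}$ points. Hence, for $\eps>0$ and large $j_0$, the sum of the $(s'+\eps)$-th powers of the diameters of the images of the discs is at most
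$$
C\sum_{l\ge j_0/K-C}l\,2^{-\eps l}.
$$
This tends to $0$ as $j_0\to\infty$. Thus \eqref{eq:goal} holds for $\dim_H$, and the proof of Theorem \ref{th:main} is complete. \qed

\subsection{Proof of Theorem \ref{th:equality}}

Radial stretches on a family of discs which fills the area were used in \cite{UT,AIPS}. Our point is only that the Apollonian packing keeps the Assouad dimension under control. The covering argument is in the spirit of \cite{BF}.

Let $D(z_j,\rho_j)$ be the discs of an Apollonian packing of $\D$, and let $\Gamma$ be the residual gasket. Then $\sum_j\rho_j^2=1$. Put $a_j=\rho_j^{2/d}$ and $a_j'=\rho_j^{2/d'}$. In Lemma \ref{lem:radial} we have $\tau_j=1/K$ for all $j$, so a $K$-quasiconformal map sends $E(a)$ onto $E(a')$. It remains to prove that $\dim_HE(a)=\dim_AE(a)=d$, since the same argument then applies to $d'$.

As $\sum_ja_j^d=1$, finite subsystems generate self-similar subsets of $E(a)$ with dimensions tending to $d$. Hence $\dim_HE(a)\ge d$.

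For the upper bound, fix $s>d$. Let $\cN(\cdot,r)$ denote the least number of discs of radius $r$ needed to cover a set, and let $P=\{z_j\}$. We claim that
\begin{equation}\label{eq:centers}
\cN(P\cap B(x,R),r)\le C(R/r)^s\qquad(0<r\le R).
\end{equation}The centers with $\rho_j\le r$ lie within $r$ of $\Gamma$, and $s>\dim_A\Gamma$. For $r\le u\le R$, the discs with $u<\rho_j\le2u$ are disjoint and have their boundaries in $\Gamma$, so at most $C(R/u)^s$ of them are centered in $B(x,R)$. Only boundedly many discs with $\rho_j>R$ are centered there. Summing over dyadic values of $u$ proves \eqref{eq:centers}.

Let $E_0$ be the set of limits whose closure is $E(a)$, so that $E_0=\bigcup_j\varphi_j(E_0)$. For $r<1$,
$$
\cN(E_0,2r)\le\cN(P,r)+\sum_{a_j>r}\cN(E_0,2r/a_j).
$$
Since $\sum_ja_j^s<1$ and $\max_ja_j<1$, induction gives $\cN(E_0,2r)\le Cr^{-s}$ for all $r<1$.

Now let $B=B(x,R)$ and $r\le R\le1$. There is $c_1\in(0,1)$ with $\rho_j-a_j\ge c_1a_j$ for all $j$. If $B$ meets some $B(z_j,a_j)$ with $c_1a_j>2R$, then $E_0\cap B\subset\varphi_j(E_0)$, and we may rescale by $\varphi_j^{-1}$. After finitely many such steps we still have $R\le1$, and every disc $B(z_j,a_j)$ which meets $B$ satisfies $a_j\le CR$.

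For these indices $j$, the discs $D(z_j,\min\{\rho_j,R\})$ are disjoint and lie in $B(x,CR)$. Moreover $a_j^d\le CR^{d-2}\min\{\rho_j,R\}^2$, because $a_j^d=\rho_j^2$ and $a_j\le CR$. Summing over these $j$ gives $\sum a_j^d\le CR^d$, and hence $\sum a_j^s\le CR^s$. Therefore
$$
\cN(E_0\cap B,2r)\le\cN(P\cap B(x,2R),r)+C\sum(a_j/r)^s\le C(R/r)^s.
$$
Thus $\dim_AE(a)\le s$. Let $s\downarrow d$. \qed

\section{Concluding remarks and open questions}\label{sec:questions}

\begin{remark}
Theorem \ref{th:main} also holds for a compact subset $E$ of a domain on which $f$ is $K$-quasiconformal. Indeed, $f$ is then a $K$-quasiconformal map of $\C$ followed by a conformal map, and the conformal factor is bi-Lipschitz on compact sets.
\end{remark}

\begin{remark}
The constant $\kappa$ must depend on $C_0$. The self-similar sets in the proof of Theorem \ref{th:removable} have fixed Assouad dimension, which may be less than one, and they approach equality in \eqref{eq:astala} as $m\to\infty$. Our proof gives no numerical value for $\kappa$, because Lemma \ref{lem:painleve} uses compactness.
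\end{remark}

Corollary \ref{cor:strict} and Theorem \ref{th:equality} place the following threshold between $1$ and $d_*$.

\begin{question}
What is the infimum of $\dim_AE$ over all sets $E$ of positive dimension which give equality in \eqref{eq:astala} for some $K>1$? Is it $d_*$?
\end{question}

Sets of Assouad dimension less than one are uniformly disconnected. Uniform disconnectedness is a quasiconformal invariant, so it would be a more natural hypothesis. Lemma \ref{lem:gain} applies to all sets, but Lemma \ref{lem:painleve} depends on removability for holomorphic functions.

\begin{question}
Are the inequalities \eqref{eq:astala} strict, for $K>1$, on every uniformly disconnected set of positive dimension?
\end{question}

Finally, Corollary \ref{cor:motion} shows that the functions $\lambda\mapsto\dim_AE_\lambda$ do not form the same class as their packing dimension counterparts. We have not described that class.

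\end{document}
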